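\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Generators and $\lambda$-brackets of classical $\mc W$-algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, starting from the definition, of the formula of De~Sole, Kac and Valeri for the $\lambda$-bracket of the classical affine $\mc W$-algebra $\mc W(\mf g,f)$. We first show that $\mc W(\mf g,f)$ is the kernel of a single triangular derivation. This yields its free generators in closed form, without gauge fixing. The $\lambda$-bracket of two generators is then obtained by iterating a linear recursion. The formula for the Poisson bracket on the Slodowy slice is a consequence.
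\end{abstract}

\section{Introduction}\label{sec:intro}

Poisson vertex algebras (PVA) play in classical field theory the role that Poisson algebras play in mechanics, and in both settings new examples are produced by Hamiltonian reduction. The basic PVA is the algebra $\mc V(\mf g)$ of differential polynomials over a simple Lie algebra $\mf g$. Its reduction by a nilpotent element $f\in\mf g$ is the classical affine $\mc W$-algebra $\mc W=\mc W(\mf g,f)$ \cite{DS85,DSKV13}. It fits into a diagram of differential algebras
\begin{equation}\label{eq:diagram}
\begin{array}{ccccc}
\mc V(\mf g)&\stackrel{\rho}{\longrightarrow}&\mc V(\mf g_{\leq\frac12})&\stackrel{\pi}{\longrightarrow}&\mc V(\mf g^f)\\[2pt]
&&\cup&&\\
&&\mc W&&
\end{array}
\end{equation}
where $\rho$ imposes the constraints and $\pi$ restricts to the Slodowy slice. De~Sole, Kac and Valeri \cite{DSKV16} proved that $\pi$ maps $\mc W$ isomorphically onto $\mc V(\mf g^f)$. Denote the inverse map by $w$. Their main theorem \cite[Thm.~5.3]{DSKV16} expresses the $\lambda$-bracket of two generators $w(a)$, $w(b)$, where $a,b\in\mf g^f$, as an explicit sum over chains.

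The proof in \cite{DSKV16} begins with the structure theorem of \cite{DSKV13}, which rests on Drinfeld--Sokolov gauge fixing and on the equivalence of two notions of invariance. Next, the linear parts of the generators are computed. Their $\lambda$-bracket is a sum over pairs of chains. Finally each pair is glued into one chain, by means of a tensor identity and a cancellation among boundary terms. Suh \cite{Suh20} follows the same plan for Lie superalgebras.

A second approach is Dirac reduction. One inverts the matrix of brackets of the constraints defining the slice, and one has to identify the reduced algebra with $\mc W$, see \cite{Din14,DSKV16b,LSS22}. It goes back to the physics literature \cite{BFOFW90}, where the bracket on the slice was written as a terminating geometric series, see \cite{dBG93} and, for the finite case, \cite{dBT93}.

The proof given here uses only the PVA axioms and the decomposition $\mf g=\mf g^f\oplus[e,\mf g]$. It needs no gauge group, no reduced bracket other than the one defining $\mc W$, and no resummation. No theorem on $\mc W$-algebras is assumed.

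Section \ref{sec:def} contains the definitions. In Section \ref{sec:gen} we combine all the equations defining $\mc W$ into one equation $Dg=0$, where $D$ is a derivation with an evident triangular form. This gives the isomorphism $w$ and a closed formula for it, see Theorem \ref{thm:gen}.

In Section \ref{sec:br} we prove the main result, Theorem \ref{thm:main}. We define recursively an element $\widehat b\in\mc V(\mf g)$ which, on the slice, equals $b$ and commutes with $[e,\mf g]$. The whole computation is then
$$
\pi\rho\{w(a)_\lambda w(b)\}=\pi\rho\{w(a)_\lambda\widehat b\}=\pi\rho\{a_\lambda\widehat b\}\,.
$$
Since only one argument carries a correction, only single chains ever appear. In Section \ref{sec:cons} we read off the other two explicit formulas of \cite{DSKV16}, for the linear parts of the generators and for the Poisson bracket on the Slodowy slice.

Several ingredients have a history. The series for $\widehat b$ is the series of \cite[Thm.~4.3]{DSKV16} with the lower bound of summation removed, and Lemma \ref{lem:hat}(c) is a form of the cancellation used there. In the language of constrained systems, $\widehat b$ is a ``starred variable'' of Bergmann and Komar \cite{BK60}. The derivation $D$ is an algebraic relative of the Euler-like vector fields of \cite{BLM19}. The proof of Lemma \ref{lem:D}(b) is the usual homotopy argument for the Poincar\'e lemma, and it takes the place of the Koszul-type step in the BRST approach \cite{dBT93,KW04}. The contribution of this paper is the proof as a whole, together with the description $\mc W=\Ker D$ and formula \eqref{eq:w}, which we have not met elsewhere.

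The ground field $\mb F$ has characteristic zero, and $\mb Z_+=\{0,1,2,\dots\}$.

\section{The classical affine $\mc W$-algebra $\mc W(\mf g,f)$}\label{sec:def}

\subsection{Notation and dual bases}

Fix a finite-dimensional Lie algebra $\mf g$, a non-degenerate symmetric invariant form $(\cdot\,|\,\cdot)$ on it, and an $\mf{sl}_2$-triple $\{e,2x,f\}\subset\mf g$. Write $\mf g_k$, $k\in\frac12\mb Z$, for the eigenspaces of $\ad x$, and $d$ for its largest eigenvalue. The centralizer $\mf g^f$ of $f$ satisfies
\begin{equation}\label{eq:dec}
\mf g=\mf g^f\oplus[e,\mf g]\,,\qquad \mf g^f\subset\mf g_{\leq0}\,.
\end{equation}
Let $v^\sharp\in\mf g^f$ be the first component of $v\in\mf g$.

The skewsymmetric form $\omega(u,v)=(f|[u,v])=([f,u]|v)$ has kernel $\mf g^f$ and pairs $\mf g_k$ with $\mf g_{1-k}$. So we can choose two bases $\{u_\alpha\}_{\alpha\in A}$ and $\{u^\alpha\}_{\alpha\in A}$ of $[e,\mf g]$ with
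$$
\omega(u_\alpha,u^\beta)=\delta_{\alpha,\beta}\,,\qquad
u_\alpha\in\mf g_{k_\alpha}\,,\qquad u^\alpha\in\mf g_{1-k_\alpha}\,.
$$
Then, for every $v\in\mf g$,
\begin{equation}\label{eq:compl}
v-v^\sharp=\sum_{\alpha\in A}\omega(v,u^\alpha)u_\alpha=\sum_{\alpha\in A}\omega(u_\alpha,v)u^\alpha\,.
\end{equation}
Put $A_+=\{\alpha\in A\,|\,k_\alpha\geq\frac12\}$. By \eqref{eq:dec}, the elements $u_\alpha$, $\alpha\in A_+$, form a basis of $\mf g_{\geq\frac12}$. The elements $u^\alpha$, $\alpha\in A_+$, form a basis of the complement $[e,\mf g_{\leq-\frac12}]$ to $\mf g^f$ in $\mf g_{\leq\frac12}$.

\begin{remark}\label{rem:bases}
In \cite{DSKV16} one takes a basis $q^j\in\mf g_{\delta(j)}$ of $\mf g^e$, the basis $q^j_n=(\ad f)^nq^j$, $0\leq n\leq2\delta(j)$, of $\mf g$, and its dual basis $q_j^n$ with respect to $(\cdot\,|\,\cdot)$. Since $\omega(q^i_m,q_j^{n+1})=(q^i_{m+1}|q_j^{n+1})$, an admissible choice for us is
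$$
u_{(j,n)}=q^j_n\,,\qquad u^{(j,n)}=q_j^{n+1}\,,\qquad 0\leq n<2\delta(j)\,.
$$
With this choice our formulas become those of \cite{DSKV16}, where the terms with $n=2\delta(j)$ are zero by convention.
\end{remark}

\subsection{Definition of $\mc W$ and preliminary lemmas}

A PVA is a commutative differential algebra $(\mc V,\partial)$ with a bilinear map $\{\cdot\,_\lambda\,\cdot\}:\mc V\times\mc V\to\mc V[\lambda]$ such that (see \cite{BDSK09})
\begin{gather*}
\{P_\lambda\partial Q\}=(\lambda+\partial)\{P_\lambda Q\}\,,\qquad
\{P_\lambda QR\}=\{P_\lambda Q\}R+Q\{P_\lambda R\}\,,\\
\{Q_\lambda P\}=-\{P_{-\lambda-\partial}Q\}\,,\qquad
\{P_\lambda\{Q_\mu R\}\}-\{Q_\mu\{P_\lambda R\}\}=\{\{P_\lambda Q\}_{\lambda+\mu}R\}\,.
\end{gather*}
For a subspace $\mf a\subset\mf g$ let $\mc V(\mf a)=S(\mb F[\partial]\mf a)$. Fix $s\in\mf g_d$ and $z\in\mb F$. The affine PVA is $\mc V(\mf g)$ with
\begin{equation}\label{eq:affine}
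\{u_\lambda v\}=[u,v]+(u|v)\lambda+z(s|[u,v])\,,\qquad u,v\in\mf g\,.
\end{equation}
For $u\in\mf g_{\geq\frac12}$ the last term vanishes, because $[s,u]=0$.

Let $\pi_{\leq\frac12}$ be the projection of $\mf g$ onto $\mf g_{\leq\frac12}$ along $\mf g_{\geq1}$. The maps in \eqref{eq:diagram} are the homomorphisms of differential algebras given by
$$
\rho(v)=\pi_{\leq\frac12}(v)+(f|v)\quad(v\in\mf g)\,,\qquad
\pi(v)=v^\sharp\quad(v\in\mf g_{\leq\frac12})\,.
$$
The \emph{classical affine $\mc W$-algebra} is the differential algebra
$$
\mc W=\big\{g\in\mc V(\mf g_{\leq\tfrac12})\,\big|\,\rho\{u_\lambda g\}=0\ \text{ for all }u\in\mf g_{\geq\frac12}\big\}\,,
$$
which does not depend on $z$, with the $\lambda$-bracket $\{g_\lambda h\}_{z,\rho}=\rho\{g_\lambda h\}$.

\begin{lemma}\label{lem:ideal}
Let $\phi$ be a homomorphism of differential algebras defined on $\mc V(\mf g)$, and let $P\in\mc V(\mf g)$. The elements $Q\in\Ker\phi$ with $\phi\{P_\lambda Q\}=0$, or equivalently with $\phi\{Q_\lambda P\}=0$, form a differential ideal containing $(\Ker\phi)^2$.
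\end{lemma}
\begin{proof}
The two conditions are equivalent by skewsymmetry. The rest follows from the identity
\begin{equation}\label{eq:leibniz}
\phi\{P_\lambda R\,\partial^mQ\}=\phi(R)(\lambda+\partial)^m\phi\{P_\lambda Q\}\,,
\qquad Q\in\Ker\phi\,,\ R\in\mc V(\mf g)\,,
\end{equation}
which is immediate from the first two axioms.
\end{proof}

\begin{lemma}\label{lem:rho}
If $P\in\mf g_{\geq\frac12}$ or $P\in\mc W$, then $\rho\{P_\lambda Q\}=\rho\{P_\lambda\rho(Q)\}$ and $\rho\{Q_\lambda P\}=\rho\{\rho(Q)_\lambda P\}$ for all $Q\in\mc V(\mf g)$.
\end{lemma}
\begin{proof}
The element $Q-\rho(Q)$ lies in $\Ker\rho$, the differential ideal generated by $v-(f|v)$, $v\in\mf g_{\geq1}$. By Lemma \ref{lem:ideal} it is enough to check that $\rho\{v_\lambda P\}=0$ for such $v$. For $P\in\mc W$ this is part of the definition. For $P\in\mf g_{\geq\frac12}$ we have $\{v_\lambda P\}=[v,P]\in\mf g_{\geq\frac32}\subset\Ker\rho$.
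\end{proof}

By Lemma \ref{lem:rho} and the Jacobi identity, for $u\in\mf g_{\geq\frac12}$ and $g,h\in\mc W$,
$$
\rho\{u_\lambda\rho\{g_\mu h\}\}=\rho\{\rho\{u_\lambda g\}_{\lambda+\mu}h\}+\rho\{g_\mu\rho\{u_\lambda h\}\}=0\,.
$$
Thus $\{g_\lambda h\}_{z,\rho}\in\mc W[\lambda]$, and by the same lemma $\mc W$ inherits the PVA axioms from $\mc V(\mf g)$.

\section{Free generators of $\mc W$}\label{sec:gen}

For $i=(\alpha,m)\in A_+\times\mb Z_+$ put $y_i=\partial^mu^\alpha$. Then $\mc V(\mf g_{\leq\frac12})$ is the polynomial algebra over $\mc V(\mf g^f)$ in the variables $y_i$, and they generate the ideal $\mc I=\Ker\pi$. Define derivations $X_i$ of $\mc V(\mf g_{\leq\frac12})$ by
$$
\rho\{{u_\alpha}\,{}_\lambda\, g\}=\sum_{m\in\mb Z_+}\lambda^mX_{(\alpha,m)}(g)\,,\qquad\alpha\in A_+\,.
$$
Their common kernel is $\mc W$, and each $g$ is killed by all but finitely many of them. Consider the derivations
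$$
D=\sum_iy_iX_i\,,\qquad E=\sum_iy_i\frac{\partial}{\partial y_i}\,,\qquad T=D-E\,.
$$
All three take values in $\mc I$. The operator $E$ multiplies a monomial by its degree in the $y_i$, so it is invertible on $\mc I$.

We use two gradings of the algebra $\mc V(\mf g_{\leq\frac12})$. For $v\in\mf g_k$, the variable $\partial^nv$ has \emph{conformal weight} $n+1-k$ and \emph{length} $n+1$. Since $k\leq\frac12$, the subspace of any given conformal weight is finite-dimensional. We write $|i|$ for the length of $y_i$.

\begin{theorem}\label{thm:gen}
The map $\pi:\mc W\to\mc V(\mf g^f)$ is an isomorphism of differential algebras. Its inverse preserves the conformal weight and is given by the finite sum
\begin{equation}\label{eq:w}
w(P)=\sum_{n\geq0}(-E^{-1}T)^nP\,,\qquad P\in\mc V(\mf g^f)\,.
\end{equation}
In particular, for $q\in\mf g^f$, $w(q)$ is the only element of $\mc W$ in $q+\mc I$, and $\mc W$ is freely generated, as a differential algebra, by the image under $w$ of a basis of $\mf g^f$.
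\end{theorem}

\begin{lemma}\label{lem:X}
\begin{enumerate}[(a)]
\item The derivation $X_i-\frac{\partial}{\partial y_i}$ lowers the length by $|i|-1$, and $y_iX_i$ preserves the conformal weight. Hence $T$ raises the length by $1$, and $D$, $E$, $T$ preserve the conformal weight.
\item The commutator $[X_i,X_j]$ is an $\mb F$-linear combination of the $X_l$ with $|l|=|i|+|j|-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to check (a) on the variables $\partial^nv$, where $v\in\mf g_k$, $k\leq\frac12$. For $\alpha\in A_+$,
$$
\rho\{{u_\alpha}\,{}_\lambda\,\partial^nv\}
=\omega(u_\alpha,v)\lambda^n+(\lambda+\partial)^n\big(\pi_{\leq\frac12}[u_\alpha,v]+(u_\alpha|v)\lambda\big)\,.
$$
Let $i=(\alpha,m)$. By \eqref{eq:compl}, the coefficient of $\lambda^m$ in the first term is $\frac{\partial}{\partial y_i}(\partial^nv)$. In the second term this coefficient has length $n+1-m$. In both terms it has conformal weight $(n+1-k)-(m+k_\alpha)$, and $m+k_\alpha$ is the conformal weight of $y_i$. This proves (a).

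For $\alpha,\beta\in A_+$, Lemma \ref{lem:rho} and the Jacobi identity give
$$
\rho\{{u_\alpha}\,{}_\lambda\,\rho\{{u_\beta}\,{}_\mu\,g\}\}-\rho\{{u_\beta}\,{}_\mu\,\rho\{{u_\alpha}\,{}_\lambda\,g\}\}
=\rho\{[u_\alpha,u_\beta]_{\lambda+\mu}\,g\}\,.
$$
Comparing the coefficients of $\lambda^m\mu^n$, we obtain (b).
\end{proof}

\begin{lemma}\label{lem:D}
\begin{enumerate}[(a)]
\item $D$ acts bijectively on $\mc I$ and on $\mc I^2$.
\item $\Ker D=\mc W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\neq r\in\mc I$, and let $r_0$ be its non-zero component of least length. The component of $Dr$ of the same length is $Er_0\neq0$. So $D$ is injective on $\mc I$. Both $\mc I$ and $\mc I^2$ are direct sums of finite-dimensional $D$-invariant subspaces, namely their components of given conformal weight. This proves (a).

Obviously $\mc W\subset\Ker D$. Suppose that $Dg=0$ and that not all $X_i(g)$ vanish. Let $\ell$ be the least length of a monomial occurring in one of the products $y_iX_i(g)$. Let $\psi_i$ be the component of $X_i(g)$ of length $\ell-|i|$. The $\psi_i$ are not all zero, and the component of $Dg$ of length $\ell$ is
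$$
\sum_iy_i\psi_i=0\,.
$$
By Lemma \ref{lem:X}(a), the component of $[X_i,X_j](g)$ of length $\ell-|i|-|j|$ is $\frac{\partial\psi_j}{\partial y_i}-\frac{\partial\psi_i}{\partial y_j}$. By Lemma \ref{lem:X}(b) this component is zero, since only greater lengths can occur. Therefore, for every $j$,
$$
0=\frac{\partial}{\partial y_j}\sum_iy_i\psi_i
=\psi_j+\sum_iy_i\frac{\partial\psi_j}{\partial y_i}=(1+E)\psi_j\,.
$$
As $1+E$ is injective, all the $\psi_j$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemma \ref{lem:D}, $\mc W\cap\mc I=0$, so $\pi$ is injective on $\mc W$. Let $P\in\mc V(\mf g^f)$ and $P_n=(-E^{-1}T)^nP$. The operator $E^{-1}T$ preserves the conformal weight and raises the length, hence $P_n=0$ for large $n$. From $EP_0=0$ and $EP_{n+1}=-TP_n$ we get $D\sum_nP_n=0$. Thus $\sum_nP_n$ lies in $\mc W$, and $\pi$ maps it to $P$.
\end{proof}

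\section{Explicit formula for the $\lambda$-brackets of the generators}\label{sec:br}

For $u,v\in\mf g$ consider the differential operator
\begin{equation}\label{eq:C}
C_\lambda(v,u)=[v,u]^\sharp-(v|u)(\lambda+\partial)+z(s|[v,u])\,.
\end{equation}
We write $C^w_\lambda(v,u)$ for the same operator with $w([v,u]^\sharp)$ in place of $[v,u]^\sharp$. In a product of such operators, $\partial$ acts on everything to its right. As in \cite{DSKV16}, $k\prec k'$ stands for $k\leq k'-1$.

\begin{theorem}[{\cite[Thm.~5.3]{DSKV16}}]\label{thm:main}
Let $a\in\mf g^f\cap\mf g_{-h}$ and $b\in\mf g^f\cap\mf g_{-k}$. Then
\begin{equation}\label{eq:main}
\begin{split}
&\{w(a)_\lambda w(b)\}_{z,\rho}=w([a,b])+(a|b)\lambda+z(s|[a,b])\\
&\quad-\sum_{t\geq1}\ \sum_{\alpha_1,\dots,\alpha_t}
C^w_\lambda(b,u_{\alpha_1})\,C^w_\lambda(u^{\alpha_1},u_{\alpha_2})\cdots
C^w_\lambda(u^{\alpha_{t-1}},u_{\alpha_t})\,C^w_\lambda(u^{\alpha_t},a)\,1\,,
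\end{split}
\end{equation}
where the inner sum runs over $\alpha_1,\dots,\alpha_t\in A$ such that
\begin{equation}\label{eq:range}
-h+1\leq k_{\alpha_t}\prec\dots\prec k_{\alpha_1}\leq k\,.
\end{equation}
\end{theorem}

Put $\sigma=\pi\rho:\mc V(\mf g)\to\mc V(\mf g^f)$. This map is the identity on $\mc V(\mf g^f)$, and $\sigma(v)=v^\sharp+(f|v)$ for $v\in\mf g$. Hence, by \eqref{eq:affine},
\begin{equation}\label{eq:sigma}
\sigma\{u_\lambda v\}=\omega(u,v)-C_\lambda(v,u)1\,,\qquad u,v\in\mf g\,.
\end{equation}
Since $\mf g^f\subset\mf g_{\leq0}$ and $d\geq0$, we have
\begin{equation}\label{eq:vanish}
C_\lambda(v,u)=0\quad\text{ for }v\in\mf g_p\,,\ u\in\mf g_{p'}\,,\ p+p'>0\,.
\end{equation}
In particular, if $v\in\mf g_p$ and $C_\lambda(v,u_\alpha)\neq0$, then $u^\alpha\in\mf g_{\geq p+1}$. So, by descending induction on $p$, the recursion
\begin{equation}\label{eq:hat}
\widehat v=v-(f|v)+\sum_{\alpha\in A}C_0(v,u_\alpha)\,\widehat{u^\alpha}
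\end{equation}
defines a linear map $\mf g\to\mc V(\mf g)$, $v\mapsto\widehat v$.

\begin{lemma}\label{lem:hat}
For all $u,v\in\mf g$ the following hold.
\begin{enumerate}[(a)]
\item $\sigma(\widehat v)=v^\sharp$.
\item $\sigma\{u_\lambda\widehat v\}=\omega(u,v)-C_\lambda(v,u)1+\sum_{\alpha\in A}C_\lambda(v,u_\alpha)\,\sigma\{u_\lambda\widehat{u^\alpha}\}$.
\item If $u\in[e,\mf g]$, then $\sigma\{u_\lambda\widehat v\}=\omega(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:hat} by descending induction, since $(u^\alpha)^\sharp=0$. In particular $\widehat{u^\alpha}\in\Ker\sigma$, so (b) follows from \eqref{eq:hat}, \eqref{eq:sigma} and \eqref{eq:leibniz}. For (c) we use descending induction again. By the inductive assumption and \eqref{eq:compl}, the sum in (b) equals
$$
\sum_{\alpha\in A}\omega(u,u^\alpha)\,C_\lambda(v,u_\alpha)1=C_\lambda(v,u)1\,,
$$
and it cancels the preceding term.
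\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\mf g^f$ is the kernel of $\omega$, Lemma \ref{lem:hat}(c) gives
\begin{equation}\label{eq:commute}
\sigma\{u_\lambda\widehat b\}=0\quad\text{ for all }u\in[e,\mf g]\,.
\end{equation}
Let $r=w(b)-\rho(\widehat b)$. By Lemma \ref{lem:hat}(a), $r\in\mc I$. For $\alpha\in A_+$ we have $\sigma\{{u_\alpha}\,{}_\lambda\,r\}=0$, by \eqref{eq:commute}, Lemma \ref{lem:rho} and the definition of $\mc W$. This says that all $X_i(r)$ lie in $\mc I$, whence $Dr\in\mc I^2$. By Lemma \ref{lem:D}(a), we conclude that
\begin{equation}\label{eq:linear}
w(b)-\rho(\widehat b)\in\mc I^2\,.
\end{equation}

We claim that
\begin{equation}\label{eq:chain}
\sigma\{w(a)_\lambda w(b)\}=\sigma\{w(a)_\lambda\rho(\widehat b)\}=\sigma\{w(a)_\lambda\widehat b\}=\sigma\{a_\lambda\widehat b\}\,.
\end{equation}
The first equality holds by \eqref{eq:linear} and Lemma \ref{lem:ideal}, as $\mc I\subset\Ker\sigma$. The second holds by Lemma \ref{lem:rho}. For the third, note that $w(a)-a$ lies in $\mc I$, which is generated as a differential ideal by the elements $u^\alpha\in[e,\mf g]$, $\alpha\in A_+$. So it follows from \eqref{eq:commute} and Lemma \ref{lem:ideal} with $P=\widehat b$.

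Now iterate Lemma \ref{lem:hat}(b) with $u=a$, for which $\omega(a,\cdot)=0$:
\begin{equation}\label{eq:iterate}
\sigma\{a_\lambda\widehat b\}=-C_\lambda(b,a)1-\sum_{t\geq1}\sum_{\alpha_1,\dots,\alpha_t\in A}
C_\lambda(b,u_{\alpha_1})C_\lambda(u^{\alpha_1},u_{\alpha_2})\cdots C_\lambda(u^{\alpha_t},a)1\,.
\end{equation}
The first term is $[a,b]+(a|b)\lambda+z(s|[a,b])$. By \eqref{eq:vanish}, the iteration terminates and only the indices satisfying \eqref{eq:range} contribute. The left-hand side of \eqref{eq:chain} is the image under $\pi$ of $\{w(a)_\lambda w(b)\}_{z,\rho}\in\mc W[\lambda]$. Applying $w$, we get \eqref{eq:main}.
\end{proof}

\begin{remark}
Formula \eqref{eq:main} is linear in $z$. Indeed, the $t+1$ commutators in a summand have non-positive degrees, with sum $t-h-k>-2d$. Hence at most one of them has degree $-d$ and can pair non-trivially with $s$.
\end{remark}

\begin{remark}
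The element $e$ served only to provide \eqref{eq:dec}. Theorems \ref{thm:gen} and \ref{thm:main} hold, with the same proofs, for every $\frac12\mb Z$-grading of $\mf g$ such that $f\in\mf g_{-1}$, $\mf g^f\subset\mf g_{\leq0}$, and $(\cdot\,|\,\cdot)$ pairs $\mf g_k$ with $\mf g_{-k}$. Any graded complement to $\mf g^f$ may be used in place of $[e,\mf g]$.
\end{remark}

\section{Consequences and special cases}\label{sec:cons}

In this section $z=0$.

\subsection{Linear parts of the generators}

\begin{corollary}[{\cite[Thm.~4.3]{DSKV16}}]
For $b\in\mf g^f\cap\mf g_{-k}$ we have, modulo $\mc I^2$,
$$
w(b)\equiv b+\sum_{t\geq1}\ \sum_{\frac12\leq k_{\alpha_t}\prec\dots\prec k_{\alpha_1}\leq k}
C_0(b,u_{\alpha_1})C_0(u^{\alpha_1},u_{\alpha_2})\cdots C_0(u^{\alpha_{t-1}},u_{\alpha_t})\,u^{\alpha_t}\,.
$$
\end{corollary}
\begin{proof}
Iterate \eqref{eq:hat} and use \eqref{eq:linear}. The element $\rho(u^\alpha-(f|u^\alpha))$ equals $u^\alpha$ for $\alpha\in A_+$, and it is zero otherwise.
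\end{proof}

\begin{example}
Let $\mf g=\mf{sl}_2$ and $(e|f)=1$. We can take $u_1=e$, $u^1=-x$, $u_2=x$, $u^2=e$. Then $T(f)=-2x^2-\partial x$ and $T(x)=T(\partial x)=0$, so \eqref{eq:w} gives $w(f)=f+x^2+\partial x$. The recursion \eqref{eq:hat} gives
$$
\widehat e=e-1\,,\qquad \widehat x=x-\tfrac12\partial e\,,\qquad \widehat f=ef+\partial x-\tfrac12\partial^2e\,.
$$
Since $\sigma\{f_\lambda e\}=\lambda$ and $\sigma\{f_\lambda x\}=f$, we find $\sigma\{f_\lambda\widehat f\}=(\partial+2\lambda)f-\frac12\lambda^3$, the Virasoro $\lambda$-bracket.
\end{example}

\subsection{Poisson bracket on the Slodowy slice}

For any PVA $\mc V$, the $\lambda$-bracket at $\lambda=0$ induces a Poisson bracket on $\mc V/\mc V\partial\mc V$. For $\mc V=\mc V(\mf g)$ we obtain $S(\mf g)$, the polynomial functions on $\mf g\simeq\mf g^*$ with the Kirillov--Kostant bracket. The map $\sigma$ becomes the restriction $S(\mf g)\to S(\mf g^f)$ to the Slodowy slice $\mc S=f+\mf g^e$, which is cut out by the functions $u-(f|u)$, $u\in[e,\mf g]$.

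The classical finite $\mc W$-algebra $\mc W^{\mathrm{fin}}(\mf g,f)$ is $S(\mf g^f)$ with the bracket induced on $\mc S$ \cite{GG02}. By definition, the Hamiltonian vector field of a function on $\mc S$ is obtained by extending the function to $\mf g$ and applying a certain projection onto the tangent space of $\mc S$ to the Hamiltonian vector field of the extension. We need only that this projection fixes the vectors already tangent to $\mc S$.

\begin{corollary}[{\cite[Thm.~2.11]{DSKV16}}]
For $p,q\in\mf g^f$,
$$
\{p,q\}_{\mc S}=[p,q]+\sum_{t\geq1}\sum_{\alpha_1,\dots,\alpha_t\in A}
[p,u_{\alpha_1}]^\sharp[u^{\alpha_1},u_{\alpha_2}]^\sharp\cdots[u^{\alpha_t},q]^\sharp\,.
$$
Moreover, $\pi$ induces an isomorphism of Poisson algebras $\mc W/\mc W\partial\mc W\simeq\mc W^{\mathrm{fin}}(\mf g,f)$.
\end{corollary}
\begin{proof}
Let $P$ be the image of $\widehat p$ in $S(\mf g)$. By Lemma \ref{lem:hat}(a), $P$ extends the function $p$ on $\mc S$. By Lemma \ref{lem:hat}(c), its Hamiltonian vector field is tangent to $\mc S$. Hence $\{q,p\}_{\mc S}=\{q,P\}|_{\mc S}$, which is \eqref{eq:iterate} with $a=q$, $b=p$ and $\lambda=\partial=0$. Skewsymmetry gives the stated formula. The last assertion follows from Theorem \ref{thm:gen} and \eqref{eq:chain}.
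\end{proof}

\begin{thebibliography}{BFOFW90}
\small

\bibitem[BFOFW90]{BFOFW90}
J.~Balog, L.~Feh\'er, L.~O'Raifeartaigh, P.~Forg\'acs, A.~Wipf,
Toda theory and $\mc W$-algebra from a gauged WZNW point of view,
Ann. Physics 203 (1990), 76--136.

\bibitem[BDSK09]{BDSK09}
A.~Barakat, A.~De~Sole, V.~G.~Kac,
Poisson vertex algebras in the theory of Hamiltonian equations,
Jpn. J. Math. 4 (2009), 141--252.

\bibitem[BK60]{BK60}
P.~G.~Bergmann, A.~B.~Komar,
Poisson brackets between locally defined observables in general relativity,
Phys. Rev. Lett. 4 (1960), 432--433.

\bibitem[dBG93]{dBG93}
J.~de~Boer, J.~Goeree,
Covariant $W$ gravity and its moduli space from gauge theory,
Nuclear Phys. B 401 (1993), arXiv:hep-th/9206098.

\bibitem[dBT93]{dBT93}
J.~de~Boer, T.~Tjin,
Quantization and representation theory of finite $W$ algebras,
Comm. Math. Phys. 158 (1993), 485--516.

\bibitem[BLM19]{BLM19}
H.~Bursztyn, H.~Lima, E.~Meinrenken,
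Splitting theorems for Poisson and related structures,
J. Reine Angew. Math. 754 (2019), 281--312.

\bibitem[DSKV13]{DSKV13}
A.~De~Sole, V.~G.~Kac, D.~Valeri,
Classical $\mc W$-algebras and generalized Drinfeld--Sokolov bi-Hamiltonian systems within the theory of Poisson vertex algebras,
Comm. Math. Phys. 323 (2013), 663--711.

\bibitem[DSKV16]{DSKV16}
A.~De~Sole, V.~G.~Kac, D.~Valeri,
Structure of classical (finite and affine) $\mc W$-algebras,
J. Eur. Math. Soc. 18 (2016), 1873--1908, arXiv:1404.0715.

\bibitem[DSKV16b]{DSKV16b}
A.~De~Sole, V.~G.~Kac, D.~Valeri,
Classical affine $\mc W$-algebras for $\mf{gl}_N$ and associated integrable Hamiltonian hierarchies,
Comm. Math. Phys. (2016), arXiv:1509.06878.

\bibitem[Din14]{Din14}
Y.~Dinar,
$W$-algebras and the equivalence of bihamiltonian, Drinfeld--Sokolov and Dirac reductions,
J. Geom. Phys. 84 (2014), arXiv:0911.2116.

\bibitem[DS85]{DS85}
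V.~G.~Drinfeld, V.~V.~Sokolov,
Lie algebras and equations of Korteweg--de Vries type,
J. Soviet Math. 30 (1985), 1975--2036.

\bibitem[GG02]{GG02}
W.~L.~Gan, V.~Ginzburg,
Quantization of Slodowy slices,
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[KW04]{KW04}
V.~G.~Kac, M.~Wakimoto,
Quantum reduction and representation theory of superconformal algebras,
Adv. Math. 185 (2004), 400--458.

\bibitem[LSS22]{LSS22}
G.~S.~Lee, A.~Song, U.~R.~Suh,
Dirac reductions and classical W-algebras,
arXiv:2206.10704.

\bibitem[Suh20]{Suh20}
U.~R.~Suh,
Structures of (supersymmetric) classical W-algebras,
arXiv:2004.07958.

\end{thebibliography}

\end{document}
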